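\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{M^{+}(\R^n)}
\newcommand{\capp}{\operatorname{cap}_p}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}
\title[Estimates of Brezis--Kamin type]{A short proof of the estimates of Brezis--Kamin type\\ for sublinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao and Verbitsky on positive solutions of
$$-\Delta_p u=\sigma\,u^q\quad\text{in }\R^n,\qquad 0<q<p-1,$$
that obey two-sided estimates in terms of the Wolff potential of the measure $\sigma$. It covers their necessary and sufficient condition, as well as existence, minimality and $W^{1,p}_{\rm loc}$-regularity under Maz'ya's capacity condition. The lower estimate comes from a differential inequality in one variable, the capacity condition is handled by a good-$\lambda$ inequality that needs no covering argument, and the solution is the limit of a single increasing sequence. No earlier result on sublinear equations is used.
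\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This note is concerned with the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta_p u=\sigma\,u^q,\quad u>0 & \text{in }\R^n,\\[4pt]
\displaystyle\liminf_{x\to\infty}u(x)=r, &
\end{array}\right.
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $0<q<p-1$ and $r\ge0$. The coefficient $\sigma$ belongs to the cone $\M$ of nonnegative locally finite Borel measures, and we exclude the trivial case $\sigma=0$.

A \emph{solution} is a $p$-superharmonic function $u>0$ with the stated lower limit whose Riesz measure $\mu[u]=-\Delta_pu$ equals $u^q\sigma$. A \emph{supersolution} is a $p$-superharmonic function $w>0$ with $w\ge r$ and $\mu[w]\ge w^q\sigma$; in particular $w\in L^q_{\rm loc}(d\sigma)$. A solution is \emph{minimal} if it lies below every supersolution.

For $p=2$, Brezis and Kamin \cite{BK} characterized the existence of bounded solutions and estimated them from both sides by powers of the Newtonian potential of $\sigma$. Cao and Verbitsky \cite{CV3} extended these estimates to unbounded solutions and to all $1<p<n$ by means of the Wolff potential
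$$
\W\sigma(x)=\W_{1,p}\sigma(x)=\int_0^\infty\Big(\frac{\sigma(B(x,s))}{s^{n-p}}\Big)^{\frac1{p-1}}\frac{ds}{s},
$$
where $B(x,s)$ is an open ball. Two of their three main theorems assume that
\begin{equation}\label{finite}
\int_1^\infty\Big(\frac{\sigma(B(0,s))}{s^{n-p}}\Big)^{\frac1{p-1}}\frac{ds}{s}<\infty
\end{equation}
and that Maz'ya's condition
\begin{equation}\label{cap}
\sigma(E)\le C(\sigma)\capp(E)\quad\text{for all compact }E\subset\R^n
\end{equation}
holds. Here $\capp(E)$ is the infimum of $\|\nabla f\|_{L^p}^p$ over $f\in C_0^\infty(\R^n)$ with $f\ge1$ on $E$. Throughout, ``a.e.'' refers to Lebesgue measure, and
$$
\theta=\frac q{p-1},\qquad \gamma=\frac{p-1}{p-1-q},\qquad\text{so that}\quad \gamma=1+\gamma\theta .
$$

The following are Theorems 1.1--1.3 of \cite{CV3}. The first one deals with $r>0$.

\begin{theorem}\label{thm1}
Let $1<p<n$, $0<q<p-1$ and $r>0$. Under \eqref{finite} and \eqref{cap}, problem \eqref{eq} has a distributional solution $u\in W^{1,p}_{\rm loc}(\R^n)$ with
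$$
c^{-1}(r+\W\sigma)^\gamma\le u\le c\,(r+\W\sigma)^\gamma,
$$
where $c=c(n,p,q,r,C(\sigma))$. For $p\ge n$ the problem has no solution.
\end{theorem}

The second one is its counterpart for $r=0$.

\begin{theorem}\label{thm2}
Let $1<p<n$, $0<q<p-1$ and $r=0$. Under \eqref{finite} and \eqref{cap}, problem \eqref{eq} has a minimal solution $u$. It belongs to $W^{1,p}_{\rm loc}(\R^n)$, and
$$
c^{-1}(\W\sigma)^\gamma\le u\le c\,\big(\W\sigma+(\W\sigma)^\gamma\big),
$$
where $c=c(n,p,q,C(\sigma))$. For $p\ge n$ the problem has no solution.
\end{theorem}

The third one identifies the measures for which such estimates are possible. It is stated in \cite{CV3} for $r=0$; our proof treats all $r\ge0$ at once.

\begin{theorem}\label{thm3}
Let $1<p<n$, $0<q<p-1$ and $r\ge0$. Problem \eqref{eq} has a solution with
\begin{equation}\label{bk}
c^{-1}(\W\sigma)^\gamma\le u-r\le c\,\big(\W\sigma+(\W\sigma)^\gamma\big)
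\end{equation}
for some $c>0$ if and only if, for some $\kappa>0$,
\begin{equation}\label{cond}
\W\big((\W\sigma)^{\gamma q}\sigma\big)\le\kappa\,\big(\W\sigma+(\W\sigma)^\gamma\big)<\infty\quad\text{a.e.}
\end{equation}
In that case there is a minimal solution, and it satisfies \eqref{bk} at every point with $c=c(n,p,q,r,\kappa)$.
\end{theorem}

The proofs in \cite{CV3} first solve an integral equation involving $\W$ and then pass to \eqref{eq} by a double approximation. They take the lower estimate, the initial subsolution, the construction of minimal solutions and a Sobolev regularity lemma from \cite{CV1,CV2}. Condition \eqref{cap} is exploited through Wolff's inequality, shifted dyadic lattices and discrete estimates of Carleson type. Later Verbitsky \cite{V2} used the intrinsic potentials of \cite{CV2} to extend the upper estimate of Theorem~\ref{thm2} to all solutions, a question we do not address. For existence and for the lower estimate, that paper again relies on \cite{CV2}.

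We use only four general facts about $p$-superharmonic functions, listed in Section~\ref{wolff}. The argument is shortened in three places.
\begin{enumerate}
\item The tail of $\W(u^q\sigma)(x)$ satisfies a differential inequality in the radius. One integration gives the lower estimate, with no iterated potentials.
\item Under \eqref{cap}, the maximum principle turns a weak-type estimate into a bound for all moments of $\W\sigma$. This gives \eqref{cond} and reduces the $W^{1,p}_{\rm loc}$-regularity to Caccioppoli's inequality. Neither dyadic models nor Wolff's inequality are needed.
\item A suitable multiple of a characteristic function is a subsolution and lies below every supersolution. One increasing sequence started there gives existence and minimality together, for all $r\ge0$, without the integral equation.
\end{enumerate}

Several ingredients come from elsewhere. The splitting \eqref{split}, the passage from moment bounds to \eqref{cond}, and the proof of necessity follow \cite{CV3}, and our supersolution is a variant of the one used there. Estimate \eqref{moment} is part of \cite[Lemma 2.1]{CV3} (see also \cite{JV}); only its proof is different. The nearest-point argument for \eqref{max} is the usual proof of the weak maximum principle, as in \cite{V1}. Good-$\lambda$ inequalities for potentials go back to \cite{MW}; see \cite{HJ} for Wolff potentials. Lemmas \ref{weak} and \ref{comparison} are known, and are proved here for completeness; see \cite[Proposition 6.3.12]{AH} and \cite{H,PV2}, respectively. The sets $E_k$ of Section~\ref{solutions} are used in \cite{HS}. Finally, the integration in (1) is the device behind Bihari's inequality \cite{Bi}, and the scaling argument in (3) is in the spirit of Krasnosel'skii's theory of concave operators \cite{Kr}.

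Section~\ref{wolff} carries out (1) and (2), and Section~\ref{solutions} carries out (3). The three theorems are deduced in Section~\ref{proofs}.

\section{Wolff potentials and the capacity condition}\label{wolff}

\subsection{Background}
Let $u\ge0$ be $p$-superharmonic in $\R^n$, and let $Du=\lim_{j\to\infty}\nabla\min(u,j)$. The Riesz measure $\mu[u]\in\M$ is defined by
\begin{equation}\label{test}
\int|Du|^{p-2}Du\cdot\nabla\varphi\,dx=\int\varphi\,d\mu[u],\qquad\varphi\in C_0^\infty(\R^n).
\end{equation}
The first fact below holds for all $p>1$. Everywhere else, unless otherwise stated, $1<p<n$.

\smallskip
\noindent\textbf{(F1)} (\cite[Chapters 7, 10, 21]{HKM}.) The function $u$ is lower semicontinuous, quasicontinuous and finite a.e. It satisfies $\inf u=\liminf_{x\to\infty}u(x)$ and
\begin{equation}\label{ess}
u(x)=\operatorname*{ess\,lim\,inf}_{y\to x}u(y)\quad\text{for every }x.
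\end{equation}
The truncations $\min(u,j)$ are $p$-superharmonic. If $u$ is bounded, then $u\in W^{1,p}_{\rm loc}$, and \eqref{test} holds for all bounded quasicontinuous $\varphi\in W^{1,p}$ with compact support.

\smallskip
\noindent\textbf{(F2)} (\cite{KM,PV1}; see also \cite[Section 3]{PV2}.) Call a $p$-superharmonic function $U$ a \emph{$p$-potential} of $\mu\in\M$ if $\mu[U]=\mu$ and $\inf U=0$. A $p$-potential exists if and only if $\W\mu\not\equiv\infty$, which is equivalent to \eqref{finite} for $\mu$. Every $p$-potential satisfies
$$
K^{-1}\W\mu\le U\le K\,\W\mu\quad\text{on }\R^n,\qquad K=K(n,p).
$$

\noindent\textbf{(F3)} (\cite[Lemma 7.3]{HKM}, \cite[Theorem 3.1]{TW}.) If $p$-superharmonic functions $u_k\ge0$ increase to $u\not\equiv\infty$, then $u$ is $p$-superharmonic and $\mu[u_k]\to\mu[u]$ as distributions.

\smallskip
\noindent\textbf{(F4)} For $j>0$, the measures $\mu[u]$ and $\mu[\min(u,j)]$ agree on $\{u<j\}$. Indeed, $u$ is a locally renormalized solution \cite[Theorem 3.15]{KKT}, so \eqref{test} holds with $(j-u)_+\varphi$ in place of $\varphi$. The left side of that identity does not change when $u$ is replaced by $\min(u,j)$.

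\subsection{The lower estimate}
We write $\mu_E$ for the restriction of a measure $\mu$ to $E$. The function $\W\mu$ is lower semicontinuous by Fatou's lemma. It tends to $0$ at infinity if $\mu$ is finite and has compact support. Also,
\begin{equation}\label{add}
\W(\mu+\nu)\le2^{\frac1{p-1}}(\W\mu+\W\nu).
\end{equation}
Set $A=2^{\frac{n-p}{p-1}}$ and
$$
\T_t\mu(x)=\int_t^\infty\Big(\frac{\mu(B(x,s))}{s^{n-p}}\Big)^{\frac1{p-1}}\frac{ds}s .
$$
If $|x-y|\le t\le s$, then $B(y,s)\subset B(x,2s)$. Hence, whenever $|x-y|\le t$,
\begin{align}
\T_t\mu(y)&\le A\,\W\mu(x),\label{tail}\\
\W\mu(y)&\le\W\mu_{B(y,t)}(y)+A\,\W\mu(x).\label{split}
\end{align}
Given a closed set $F\ne\emptyset$, apply \eqref{split} with $x$ a point of $F$ nearest to $y$ and $t=|x-y|$. This gives the maximum principle
\begin{equation}\label{max}
\W\mu\le\W\mu_{\R^n\setminus F}+A\sup_F\W\mu\quad\text{on }\R^n.
\end{equation}

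\begin{lemma}\label{lower}
Let $u>0$ be a Borel function, $u\not\equiv\infty$, such that $u\ge b\,\W(u^q\sigma)$ on $\R^n$ for some $b>0$. Then
$$
\W(u^q\sigma)\ge c\,(\W\sigma)^\gamma\quad\text{on }\R^n,\qquad c=c(n,p,q,b)>0.
$$
\end{lemma}

\begin{proof}
Fix $x$, and put $\omega=u^q\sigma$ and $g(t)=\T_t\omega(x)$. By \eqref{tail}, with $x$ and $y$ interchanged,
$$
u\ge(b/A)\,g(t)\quad\text{on }B(x,t).
$$
In particular $g(t)<\infty$ for large $t$. So $\omega$ is locally finite, and $g$ is locally absolutely continuous on $(0,\infty)$. It is positive because $\omega\ne0$. The same inequality gives $\omega(B(x,t))\ge(b\,g(t)/A)^q\,\sigma(B(x,t))$. Therefore, for almost every $t$,
$$
-g'(t)=\frac1t\Big(\frac{\omega(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}
\ge\Big(\frac bA\Big)^{\theta}g(t)^\theta\,\frac1t\Big(\frac{\sigma(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}.
$$
Divide by $g^\theta$ and integrate over $(0,\infty)$. Since $1-\theta=1/\gamma$ and $g\le\W\omega(x)$, we get $\gamma\,(\W\omega(x))^{1/\gamma}\ge(b/A)^\theta\,\W\sigma(x)$.
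\end{proof}

\subsection{The capacity condition}

\begin{lemma}\label{weak}
Suppose that \eqref{cap} holds. If $\nu\in\M$ has compact support and $\lambda>0$, then
$$
\sigma(\{\W\nu>\lambda\})\le c_0\,\lambda^{1-p}\,\nu(\R^n),\qquad c_0=(2K)^{p-1}C(\sigma).
$$
\end{lemma}

\begin{proof}
Let $U$ be a $p$-potential of $\nu$, and put $a=\lambda/(2K)$, $Z=\min(U,2a)$ and $\varphi=(Z-a)_+/a$. By (F2), $U\to0$ at infinity. Thus $\varphi$ has compact support and $Z=U$ outside a ball. Using in \eqref{test} cut-off functions equal to $1$ on large balls, we see that $\mu[Z](\R^n)=\nu(\R^n)$. Hence, by (F1),
$$
a^{p-1}\int|\nabla\varphi|^p\,dx=\int|\nabla Z|^{p-2}\nabla Z\cdot\nabla\varphi\,dx=\int\varphi\,d\mu[Z]\le\nu(\R^n).
$$
By (F2), $\varphi=1$ on the open set $\{\W\nu>\lambda\}$. Mollifying $\varphi$, we obtain $\capp(E)\le a^{1-p}\nu(\R^n)$ for each compact subset $E$ of this set. Now apply \eqref{cap} and take the supremum over $E$.
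\end{proof}

\begin{lemma}\label{moments}
Suppose that \eqref{cap} holds, and let $s>0$. There is a constant $c=c(n,p,s,C(\sigma))$ such that, for all $x\in\R^n$ and $t>0$,
\begin{equation}\label{ball}
\int_{B(x,t)}(\W\sigma)^s\,d\sigma\le c\,\big(1+\W\sigma(x)\big)^s\,\sigma(B(x,2t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\sigma_{B(x,2t)}$. By \eqref{split}, $\W\sigma\le\W\mu+A\,\W\sigma(x)$ on $B(x,t)$. It is therefore enough to prove that
\begin{equation}\label{moment}
\int(\W\mu)^s\,d\mu\le c\,\mu(\R^n).
\end{equation}
For $\lambda>0$, the set $\Omega_\lambda=\{\W\mu>\lambda\}$ is open and bounded. By \eqref{max}, $\W\mu\le\W\mu_{\Omega_\lambda}+A\lambda$ everywhere. With $L=A+1$, Lemma~\ref{weak} gives
$$
\mu(\Omega_{L\lambda})\le\sigma(\{\W\mu_{\Omega_\lambda}>\lambda\})\le c_0\,\lambda^{1-p}\mu(\Omega_\lambda).
$$
Define $\lambda_0$ by $c_0\lambda_0^{1-p}=(2L^s)^{-1}$, and let $\lambda_k=L^k\lambda_0$. By induction, $\mu(\Omega_{\lambda_k})\le(2L^s)^{-k}\mu(\R^n)$. Consequently
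\[
\int(\W\mu)^s\,d\mu\le\lambda_0^s\,\mu(\R^n)+\sum_{k\ge0}\lambda_{k+1}^s\,\mu(\Omega_{\lambda_k})\le\lambda_0^s(1+2L^s)\,\mu(\R^n).\qedhere
\]
\end{proof}

\section{Solutions of the quasilinear equation}\label{solutions}

Call $\mu\in\M$ \emph{admissible} if it has compact support and $\W\mu$ is bounded. By (F2), such a measure has a $p$-potential, and each of its $p$-potentials is bounded and tends to $0$ at infinity.

\begin{lemma}\label{comparison}
Let $z$ be a $p$-potential of an admissible measure $\mu$. If $w\ge0$ is $p$-superharmonic in $\R^n$ and $\mu[w]\ge\mu$, then $z\le w$ on $\R^n$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $j>\sup z$, and put $v=\min(w,j)$. The function $\varphi=(z-v-\varepsilon)_+$ has compact support and vanishes on $\{w\ge j\}$. By (F1) and (F4),
$$
\int\big(|\nabla z|^{p-2}\nabla z-|\nabla v|^{p-2}\nabla v\big)\cdot\nabla\varphi\,dx=\int\varphi\,d\mu-\int\varphi\,d\mu[w]\le0.
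$$
Strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ forces $\nabla\varphi=0$ a.e., so $\varphi=0$ a.e. Letting $\varepsilon\to0$, we get $z\le w$ a.e., and then everywhere by \eqref{ess}.
\end{proof}

In particular, an admissible measure $\mu$ has exactly one $p$-potential, which we denote by $\G\mu$. The map $\G$ is increasing, and $\G(a^q\mu)=a^\theta\G\mu$ for constants $a>0$.

\begin{prop}\label{exist}
Let $r\ge0$, and suppose that \eqref{eq} has a supersolution. Then there is a $p$-superharmonic function $u>r$ with $\mu[u]=u^q\sigma$ which lies below every supersolution. It is the increasing limit of bounded positive $p$-superharmonic functions $u_k$, $k\ge1$, with $\mu[u_k]\le u^q\sigma$.
\end{prop}

\begin{proof}
If $w$ is a supersolution, then $w\ge K^{-1}\W(w^q\sigma)$ by (F2) applied to $w-\inf w$. Lemma~\ref{lower} gives $w\ge c\,(\W\sigma)^\gamma$. Since $w\in L^q_{\rm loc}(d\sigma)$, it follows that $\W\sigma<\infty$ $\sigma$-a.e. Thus the compact sets
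$$
E_k=\{x:\ |x|\le N+k,\ \W\sigma(x)\le N+k\},\qquad k\ge0,
$$
increase to a set of full $\sigma$-measure. We fix $N$ so that $\sigma(E_0)>0$. Each $\sigma_{E_k}$ is admissible, by \eqref{max} with $\mu=\sigma_{E_k}$ and $F=E_k$.

The function $z=\G\sigma_{E_0}$ is bounded, positive and lower semicontinuous, so $\delta=\min_{E_0}z$ lies in $(0,\infty)$. Define
$$
u_0=\delta^\gamma\chi_{E_0},\qquad u_{k+1}=r+\G(u_k^q\,\sigma_{E_k}).
$$
By induction each $u_k$ is bounded, so the measures here are admissible. We have $u_1=r+\delta^{\gamma\theta}z\ge u_0$, because $\gamma\theta+1=\gamma$. As $\G$ is increasing, $u_k\le u_{k+1}$ for all $k$.

Let $w$ be any supersolution and put $a=\min_{E_0}w$. Then $a>0$, and $a<\infty$ because $\sigma(E_0)>0$. Since $\mu[w]\ge a^q\sigma_{E_0}$, Lemma~\ref{comparison} gives $w\ge a^\theta z$. Taking the minimum over $E_0$, we find $a\ge a^\theta\delta$, that is, $a\ge\delta^\gamma$. Hence $u_0\le w$. If $u_k\le w$, then $\mu[w-r]\ge u_k^q\sigma_{E_k}$, and Lemma~\ref{comparison} gives $u_{k+1}\le w$.

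Therefore $u=\lim u_k$ satisfies $r<u_1\le u\le w$. By (F3) and monotone convergence, $u$ is $p$-superharmonic and $\mu[u]=\lim u_k^q\sigma_{E_k}=u^q\sigma$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{proofs}

We start with Theorem~\ref{thm3}, on which the other two depend.

\begin{proof}[Proof of Theorem \ref{thm3}]
If $u$ is any solution of \eqref{eq}, then $u-r$ is a $p$-potential of $u^q\sigma$. By (F2) and Lemma~\ref{lower},
\begin{equation}\label{low}
u-r\ge K^{-1}\W(u^q\sigma)\ge c\,(\W\sigma)^\gamma\quad\text{on }\R^n,
\end{equation}
with $c=c(n,p,q)$. So the lower estimate in \eqref{bk} always holds, and $\W\sigma<\infty$ a.e. Inserting $u\ge c\,(\W\sigma)^\gamma$ into the middle term of \eqref{low} gives $u-r\ge c'\,\W((\W\sigma)^{\gamma q}\sigma)$. The upper estimate in \eqref{bk} therefore implies \eqref{cond}.

Conversely, assume \eqref{cond}, and put
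$$
\rho=\big(1+(\W\sigma)^{\gamma q}\big)\,\sigma .
$$
By \eqref{add}, $\W\rho\le c\,(\W\sigma+(\W\sigma)^\gamma)<\infty$ a.e. In particular $\rho$ is locally finite. By (F2), the measures $\rho$ and $\sigma$ have $p$-potentials $V$ and $U$, and $0<V\le c\,(U+U^\gamma)$ a.e. The first inequality holds everywhere by (F2), and the second by \eqref{ess}. Thus, at every point,
$$
V\le c_1\big(\W\sigma+(\W\sigma)^\gamma\big),\quad\text{and hence}\quad(1+V)^q\le c_2\big(1+(\W\sigma)^{\gamma q}\big),
$$
where $c_1,c_2$ depend only on $n,p,q,\kappa$. Let $M=\max\big(r,c_2^{1/(p-1-q)}\big)$ and $w=r+MV$. Then
$$
w^q\sigma\le M^q(1+V)^q\sigma\le c_2M^q\rho\le M^{p-1}\rho=\mu[w],
$$
so $w$ is a supersolution. The function $u$ of Proposition~\ref{exist} satisfies $0<u-r\le MV$. This gives the upper estimate in \eqref{bk}. Since $\inf V=0$, it also gives $\liminf_{x\to\infty}u(x)=r$. Hence $u$ is the minimal solution, and \eqref{low} completes the proof.
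\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $1<p<n$, and assume \eqref{finite} and \eqref{cap}. By (F1) and (F2), $\W\sigma<\infty$ a.e. Insert \eqref{ball} with $s=\gamma q$ into the definition of $\W$. Since $\gamma q/(p-1)=\gamma-1$, we obtain
$$
\W\big((\W\sigma)^{\gamma q}\sigma\big)\le c\,(1+\W\sigma)^{\gamma-1}\,\W\sigma\le\kappa\,\big(\W\sigma+(\W\sigma)^\gamma\big),
$$
with $\kappa=\kappa(n,p,q,C(\sigma))$. Theorem~\ref{thm3} now provides a minimal solution $u$ satisfying \eqref{bk}. For $r=0$ this is the estimate of Theorem~\ref{thm2}. For $r>0$ it gives that of Theorem~\ref{thm1}, because $r+t^\gamma$ and $r+t+t^\gamma$ are both comparable to $(r+t)^\gamma$ for $t\ge0$.

We next show that $u\in W^{1,p}_{\rm loc}$. Fix a ball $B$ and let $\tilde\sigma=\sigma+\chi_B\,dx$. This measure satisfies \eqref{finite}. It also satisfies \eqref{cap}, since $\int_B|f|^p\,dx\le c_B\|\nabla f\|_{L^p}^p$ for $f\in C_0^\infty(\R^n)$ by the H\"older and Sobolev inequalities. Apply \eqref{ball} to $\tilde\sigma$ on a ball $B(x,t)\supset B$ with $\W\tilde\sigma(x)<\infty$. We get $\int_B(\W\sigma)^s\,d\tilde\sigma<\infty$ for all $s>0$. By \eqref{bk},
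$$
u\in L^s_{\rm loc}(dx)\cap L^s_{\rm loc}(d\sigma)\quad\text{for all }s>0.
$$
Let $u_k$ be as in Proposition~\ref{exist}, and let $0\le\eta\in C_0^\infty(\R^n)$. Testing the equation for $u_k$ with $\eta^pu_k$ and using Young's inequality gives
$$
\int\eta^p|\nabla u_k|^p\,dx\le c(p)\Big(\int u^p|\nabla\eta|^p\,dx+\int\eta^pu^{1+q}\,d\sigma\Big)<\infty .
$$
So the sequence $u_k$ is bounded in $W^{1,p}$ on every ball, and $u\in W^{1,p}_{\rm loc}(\R^n)$. Consequently $Du=\nabla u$, and $u$ is a distributional solution.

Finally, let $p\ge n$, and suppose that $u$ is a solution. (A distributional solution in $W^{1,p}_{\rm loc}$ has a $p$-superharmonic representative \cite[Chapter 7]{HKM}.) Put $v=1+\min(u,j)$. Testing the inequality $\mu[v]\ge0$ with $\eta^pv^{1-p}$ and using H\"older's inequality gives
$$
\|\eta\,\nabla\log v\|_{L^p}\le\frac p{p-1}\,\|\nabla\eta\|_{L^p}.
$$
As $p\ge n$, the right side can be made arbitrarily small with $\eta=1$ on any given ball. Hence $v$ is constant for every $j$, and so is $u$. Then $u^q\sigma=0$, which contradicts $u>0$ and $\sigma\ne0$.
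\end{proof}

\begin{rmk}
Facts (F1)--(F4) hold for the operators $\operatorname{div}\mathcal A(x,\nabla u)$ under the unweighted structure conditions of \cite{HKM}. Besides these facts, we have used only strict monotonicity, homogeneity of degree $p-1$, and the usual growth and coercivity bounds. The proofs therefore apply to such operators, with constants that also depend on the structure constants.
\end{rmk}

\begin{thebibliography}{HKM}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Grundlehren Math. Wiss. 314, Springer, Berlin, 1996.

\bibitem[Bi]{Bi} I. Bihari, \emph{A generalization of a lemma of Bellman and its application to uniqueness problems of differential equations}, Acta Math. Acad. Sci. Hungar. \textbf{7} (1956), 81--94.

\bibitem[BK]{BK} H. Brezis and S. Kamin, \emph{Sublinear elliptic equations in $\R^n$}, Manuscripta Math. \textbf{74} (1992), 87--106.

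\bibitem[CV1]{CV1} D. T. Cao and I. E. Verbitsky, \emph{Finite energy solutions of quasilinear elliptic equations with sub-natural growth terms}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 529--546.

\bibitem[CV2]{CV2} D. T. Cao and I. E. Verbitsky, \emph{Nonlinear elliptic equations and intrinsic potentials of Wolff type}, J. Funct. Anal. \textbf{272} (2017), 112--165.

\bibitem[CV3]{CV3} D. T. Cao and I. E. Verbitsky, \emph{Pointwise estimates of Brezis--Kamin type for solutions of sublinear elliptic equations}, Nonlinear Anal. \textbf{146} (2016), 1--19; arXiv:1601.05496.

\bibitem[H]{H} T. Hara, \emph{Quasilinear elliptic equations with sub-natural growth terms in bounded domains}, arXiv:2005.14377.

\bibitem[HS]{HS} T. Hara and A. Seesanea, \emph{Existence of minimal solutions to quasilinear elliptic equations with several sub-natural growth terms}, Nonlinear Anal. \textbf{197} (2020), 111847.

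\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, Mineola, NY, 2006.

\bibitem[HJ]{HJ} P. Honz\'{\i}k and B. J. Jaye, \emph{On the good-$\lambda$ inequality for nonlinear potentials}, arXiv:1105.6152.

\bibitem[JV]{JV} B. J. Jaye and I. E. Verbitsky, \emph{The fundamental solution of nonlinear equations with natural growth terms}, arXiv:1002.4664.

\bibitem[KKT]{KKT} T. Kilpel\"ainen, T. Kuusi, and A. Tuhola-Kujanp\"a\"a, \emph{Superharmonic functions are locally renormalized solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 775--795.

\bibitem[KM]{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem[Kr]{Kr} M. A. Krasnosel'skii, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

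\bibitem[MW]{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem[PV1]{PV1} N. C. Phuc and I. E. Verbitsky, \emph{Quasilinear and Hessian equations of Lane--Emden type}, Ann. of Math. (2) \textbf{168} (2008), 859--914.

\bibitem[PV2]{PV2} N. C. Phuc and I. E. Verbitsky, \emph{Uniqueness of entire solutions to quasilinear equations of $p$-Laplace type}, arXiv:2208.13272.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{On the weak continuity of elliptic operators and applications to potential theory}, Amer. J. Math. \textbf{124} (2002), 369--410.

\bibitem[V1]{V1} I. E. Verbitsky, \emph{Wolff's inequality for intrinsic nonlinear potentials and quasilinear elliptic equations}, arXiv:1812.03418.

\bibitem[V2]{V2} I. E. Verbitsky, \emph{Bilateral estimates of solutions to quasilinear elliptic equations with sub-natural growth terms}, arXiv:2101.02368.

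\end{thebibliography}
\end{document}
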